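\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\co}{\mathbin{\square}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\tl}{\triangleleft}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Extending structures beyond factorization]
{Extending structures for Hopf algebras: beyond factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Hopf algebra with bijective antipode. Agore and Militaru
used their unified product to describe and classify the Hopf algebras
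that factorize through $A$ and a subcoalgebra. We replace
factorization by flatness. Our construction, the glued unified
product, uses a cover of the coalgebra of cosets and a gluing cocycle
in place of a complement of $A$. We give necessary and sufficient
conditions for it to be a bialgebra and to have an antipode. A Hopf
algebra $E\supseteq A$ is a glued unified product if and only if it is
flat over $A$, and all such $E$ are classified by a Schreier type
theorem. Neither cleftness nor freeness is needed. In particular, the
extending structures problem is answered with no factorization
hypothesis for every finite dimensional, pointed, cosemisimple or
cocommutative coalgebra.
\end{abstract}

\maketitle

\section*{Introduction}

The following question, posed by Agore and Militaru in \cite{AM},
contains both the extension problem and the factorization problem for
Hopf algebras.

\textbf{(H-C) Extending Structures Problem:} \textit{A Hopf algebra
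$A$ is given as a subcoalgebra of a coalgebra $E$. Which Hopf algebra
structures on $E$ extend that of $A$, and when are two of them
isomorphic?}

They answered it for the structures that \emph{factorize}, meaning
that multiplication $A\ot H\to E$ is bijective for some subcoalgebra
$H\ni 1$. These structures are the unified products $A\ltimes H$
\cite[Theorems 2.4 and 2.7]{AM}, and they are classified by means of
coalgebra lazy $1$-cocycles \cite[Theorem 3.4]{AM}; see also
\cite{AM2}. Factorization is a severe restriction, since it forces the
projection onto the \emph{coset coalgebra} $Q=E/A^+E$ to have a
coalgebra section. It already fails for Sweedler's four dimensional
Hopf algebra over its coradical, where $Q$ has a nonzero primitive
element and $E$ has none.

Wider classes are described by Schauenburg's theory of weak projections
\cite{Sch} and by the cross product bialgebras of Bespalov and Drabant
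\cite{BD}. The latter have an equivalent description by actions,
coactions and cocycles when certain additional ``strong'' relations
hold. The construction of \cite{EGS} goes in another direction and
allows both factors to be only subcoalgebras. All these products are
defined on a tensor product of two spaces. When one factor is the
subalgebra $A$, they produce free $A$-modules, and so they miss an
inclusion as basic as $\mathcal O(PGL_2)\subset\mathcal O(SL_2)$.

We treat $E\to Q$ as a principal bundle which need not be trivial. The
complement is replaced by a \emph{cover} $H\to Q$, and a map
$\tau:H\co_QH\to A$ records how two representatives of the same coset
differ. The action and the cocycle of \cite{AM} that take values in $A$
become maps on cotensor products. From such a system $\Omega$ we build
the \emph{glued unified product} $A\ltimes_\Omega H$. The case $H=Q$ is
the unified product. For any Hopf algebra $A$ with bijective antipode,
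over any field, we prove the following.

\begin{enumerate}
\item $A\ltimes_\Omega H$ is a bialgebra if and only if $\Omega$
satisfies the compatibilities (E0)--(E4) of Theorem~\ref{th:main}.
\item A Hopf algebra $E\supseteq A$ is a glued unified product if and
only if it is flat over $A$. The cover can be chosen finite dimensional
when $Q$ is finite dimensional, and of the same dimension as $Q$
otherwise (Theorem~\ref{th:converse}).
\item $A\ltimes_\Omega H$ has an antipode if and only if the map
$q\ot h\mapsto q\cdot h_1\ot h_2$ is bijective on $Q\ot H$
(Theorem~\ref{th:antipode}). For unified products \cite{AM} gives only
a sufficient condition, which we show is not necessary.
\item The flat Hopf algebra extensions of $A$ with coset coalgebra $Q$
are classified by a quotient set $\check H^2(Q,A)$, which contains all
the classifying sets of \cite{AM} for $Q$ (Theorem~\ref{th:class} and
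Corollary~\ref{co:schreier}).
\end{enumerate}

Unlike factorization, flatness often follows from the input of the
problem alone. It holds for \emph{every} Hopf algebra structure on $E$
if the coalgebra $E$ is finite dimensional, pointed, cosemisimple or
cocommutative. It holds for \emph{every} $E$ if, for instance, $A$ is
the enveloping algebra of a finite dimensional Lie algebra or the
coordinate algebra of a smooth affine algebraic group. In all these
cases we answer the (H-C) problem in its unrestricted form
(Corollary~\ref{co:HC}). Non-flat extensions do exist, and we do not
classify them. No product whose underlying $A$-module is a direct
summand of a free one can describe them (Remark~\ref{re:limit}).

Several ingredients are borrowed. Gluing by transition functions is the
classical \v Cech construction; for versions in Hopf--Galois theory see
\cite{Ru, Br2}. The descent theorem that we use is Schneider's
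\cite{Schn}, and the sections in the proof of
Theorem~\ref{th:converse} are obtained by Doi's method \cite{Doi}. The
associativity argument is of the kind used for the crossed products of
\cite{Br} and their weak versions \cite{FGR}.

Section~\ref{se:prel} collects the facts we need about module
coalgebras. Section~\ref{se:glued} contains the construction and the
proofs of (1)--(3). The classification is carried out in
Section~\ref{se:class}.

\section{Preliminaries}\label{se:prel}

We work over a field $k$ and write $\Delta(x)=x_1\ot x_2$. Throughout,
$A$ is a Hopf algebra with bijective antipode $S$, $A^+=\ker\ep$, and
$Q$ is a coalgebra with a distinguished group-like element $1$. An
\emph{extension} of $A$ is a bialgebra $E$ containing $A$ as a
subbialgebra. Its coset coalgebra $E/A^+E$ is a right $E$-module
coalgebra.

\subsection*{Cotensor products and transitions}
A \emph{$Q$-coalgebra} is a coalgebra $X$ with a coalgebra map
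$X\to Q$, $x\mapsto\bar x$. Morphisms of $Q$-coalgebras are coalgebra
maps commuting with the maps to $Q$. The cotensor product $X\co Y$ of
two $Q$-coalgebras consists of the tensors $x\ot y\in X\ot Y$
(summation understood) such that
$x_1\ot\bar x_2\ot y=x\ot\bar y_1\ot y_2$. Such tensors satisfy
\begin{equation}\label{eq:cot}
x\ot\bar y=x_1\ot\bar x_2\,\ep(y),\qquad \ep(x)\bar y=\bar x\,\ep(y).
\end{equation}
The value at $x\ot y$ of a linear map $t$ defined on $X\co Y$ is
written $t(x;y)$, and tensor factors of $x$ are separated by commas.
Since $X\co Y$ is a left $X$-comodule and a right $Y$-comodule,
expressions such as $x_1\ot t(x_2;y_1)\ot y_2$ make sense.

A \emph{transition} is a linear map $t:X\co Y\to A$ such that
\begin{align}
\ep(t(x;y))&=\ep(x)\ep(y),\tag{T1}\\
\bar x_1\ot t(x_2;y)&=\bar y_2\ot t(x;y_1),\tag{T2}\\
\Delta(t(x;y))&=t(x_1;y_2)\ot t(x_2;y_1).\tag{T3}
\end{align}
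Condition (T2) implies that, for $r=x\ot y\in X\co Y$, the tensor
\begin{equation}\label{eq:coaction}
r_{[0]}\ot r_{[1]}:=x_1\ot y_2\ot t(x_2;y_1)
\end{equation}
lies in $(X\co Y)\ot A$. This gives a meaning to (T3). Then (T1) and
(T3) say that \eqref{eq:coaction} is a right $A$-comodule structure on
$X\co Y$. Transitions pull back along morphisms of $Q$-coalgebras.

\subsection*{Principal module coalgebras}
Let $P$ be a left $A$-module coalgebra and $Q=P/A^+P$. We call $P$
\emph{principal} if it is a projective $A$-module and the map
$$\beta:A\ot P\to P\co P,\qquad \beta(a\ot z)=az_1\ot z_2,$$
is injective. Let ${}^P_A\mathcal M$ be the category of left
$A$-modules $M$ with a left $P$-coaction $M\to P\ot M$ that is
$A$-linear for the diagonal action. We use the left-handed form of
\cite[Theorem II]{Schn}.

\begin{theorem}[Schneider]\label{th:schneider}
If $P$ is principal, then $\beta$ is bijective and $M\mapsto M/A^+M$ is
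an equivalence from ${}^P_A\mathcal M$ to the category of left
$Q$-comodules. In particular, a morphism of ${}^P_A\mathcal M$ is
bijective if and only if its reduction modulo $A^+$ is bijective.
\end{theorem}

For a principal $P$ put $d=(\id\ot\ep)\beta^{-1}:P\co P\to A$, so that
$d(az_1;z_2)=a\ep(z)$. Evaluating on the tensors $az_1\ot z_2$ shows
that $d$ is a transition, that it is $A$-linear in the first variable,
and that
\begin{equation}\label{eq:d1}
x\,\ep(y)=d(x;y_1)\,y_2\qquad (x\ot y\in P\co P).
\end{equation}
The last two properties give
\begin{equation}\label{eq:d2}
d(x;y_1)\,d(y_2;z)=d(x;z)\,\ep(y)\qquad (x\ot y\ot z\in P\co P\co P).
\end{equation}

If $E\supseteq A$ is a Hopf algebra, then $\beta$ is injective, being a
restriction of the bijection $x\ot z\mapsto xz_1\ot z_2$ of $E\ot E$.
Hence $E$ is principal as soon as it is projective, and then
$d(x;y)=xS(y)$. The next result is due to Masuoka and Wigner
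\cite[Theorem 2.1]{MW} when the antipode of $E$ is bijective too. The
form below is in \cite[Lemma 1.2]{Sk}.

\begin{theorem}\label{th:MW}
For a Hopf algebra $E\supseteq A$, flatness, faithful flatness and
projectivity over $A$ are equivalent, and do not depend on the side.
\end{theorem}

\section{Extending structures and glued unified products}\label{se:glued}

We first construct the underlying module coalgebra of the product.

\begin{definition}
A \emph{cover} of $Q$ is a $Q$-coalgebra $H$, with a group-like element
$1$ above $1\in Q$, such that $H\to Q$ has a left $Q$-colinear section
$\lambda$ and a right $Q$-colinear section $\rho$. A \emph{gluing
datum} $(H,\tau)$ consists of a cover and a transition
$\tau:H\co H\to A$ such that
$$\tau(h;g_1)\,\tau(g_2;l)=\tau(h;l)\,\ep(g)
\qquad(h\ot g\ot l\in H\co H\co H).$$
A \emph{$\tau$-cocycle} on a $Q$-coalgebra $X$ is a transition
$t:X\co H\to A$ such that
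\begin{equation}\label{eq:cocycle}
t(x;g_1)\,\tau(g_2;l)=t(x;l)\,\ep(g)
\qquad(x\ot g\ot l\in X\co H\co H).
\end{equation}
\end{definition}

The sections $\lambda$ and $\rho$ are not part of the data. The map
$\id\ot\ep:X\co H\to X$ is surjective, as it has the section
$x\mapsto x_1\ot\lambda(\bar x_2)$. We shall use this fact without
further comment. For a $\tau$-cocycle $t$ we define two maps with
values in $A\ot H$:
$$\br t(x;l)=t(x;l_1)\ot l_2,\qquad
t^\lambda(x)=\br t\bigl(x_1;\lambda(\bar x_2)\bigr).$$
Let $I\subseteq A\ot H$ be the left $A$-submodule generated by the
elements $1\ot h\,\ep(g)-\br\tau(h;g)$, for $h\ot g\in H\co H$. Put
$$P=A\ot_\tau H:=(A\ot H)/I.$$
We denote the projection by $p$ and write $[h]=p(1\ot h)$ and $1=[1]$.
Thus $P$ is generated by the elements $[h]$, subject to
$[h]\,\ep(g)=\tau(h;g_1)[g_2]$.

\begin{lemma}
Let $t$ be a $\tau$-cocycle on $X$ and $x\ot l\in X\co H$. In the
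module coalgebra $A\ot H$ we have
\begin{align}
t(x;l_1)\,\tau^\lambda(l_2)&=t^\lambda(x)\,\ep(l),\label{eq:A}\\
\Delta\br t(x;l)&=\br t(x_1;l_2)\ot t(x_2;l_1)\ot l_3.\label{eq:B}
\end{align}
If $\xi:X\to P$ is a linear map with $\xi(x)\ep(l)=p\br t(x;l)$ on
$X\co H$, then
\begin{equation}\label{eq:C}
(p\ot\id)\Delta\br t(x;l)=\xi(x_1)\ot\br t(x_2;l).
\end{equation}
\end{lemma}

\begin{proof}
The tensor $x\ot l_1\ot\lambda(\bar l_2)$ lies in $X\co H\co H$. By
\eqref{eq:cocycle} the left side of \eqref{eq:A} is therefore
$\br t(x;\lambda(\bar l))$, which equals the right side by
\eqref{eq:cot}. By (T3), both sides of \eqref{eq:B} equal
$t(x_1;l_2)\ot l_3\ot t(x_2;l_1)\ot l_4$. Applying $p\ot\id$ to
\eqref{eq:B} gives \eqref{eq:C}.
\end{proof}

\begin{proposition}\label{pr:descent}
Let $(H,\tau)$ be a gluing datum. Then $I$ is a coideal and
$P=A\ot_\tau H$ is a principal module coalgebra. The map
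$a[h]\mapsto\ep(a)\bar h$ identifies $P/A^+P$ with $Q$, and
$a\mapsto a1$ is injective. Moreover, $p$ has $A$-linear sections
$s_\lambda$ and $s_\rho$ such that, for all $y\in P$,
\begin{equation}\label{eq:s}
(p\ot\id)\Delta s_\lambda(y)=y_1\ot s_\lambda(y_2),\qquad
(\id\ot p)\Delta s_\rho(y)=s_\rho(y_1)\ot y_2.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the coalgebra and its quotient.} Formula \eqref{eq:C}
applies to $t=\tau$ and $\xi(h)=[h]$. It gives
$(p\ot p)\Delta\br\tau(h;g)=[h_1]\ot[h_2]\,\ep(g)$. Together with (T1)
this shows that $I$ is a coideal. The space $P/A^+P$ is the quotient of
$H$ by the elements $h\ep(g)-\ep(h)g$, for $h\ot g\in H\co H$. These
vanish in $Q$ by \eqref{eq:cot}, and they include all the elements
$h-\lambda(\bar h)$. Hence $P/A^+P=Q$.

\emph{Step 2: the section $s_\lambda$.} By \eqref{eq:A} with $t=\tau$,
the map $a\ot h\mapsto a\,\tau^\lambda(h)$ vanishes on $I$. Since
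$p\,\tau^\lambda(h)=[h]$, it induces an $A$-linear section $s_\lambda$
of $p$. In particular $P$ is projective. The first formula in
\eqref{eq:s} follows from \eqref{eq:C}, applied to
$h_1\ot\lambda(\bar h_2)$, and from $A$-linearity.

\emph{Step 3: the section $s_\rho$.} Put
$\tau^{\cop}(g;h)=S^{-1}\tau(h;g)$ for $h\ot g\in H\co H$. As $S^{-1}$
reverses products and coproducts, $(H^{\cop},\tau^{\cop})$ is a gluing
datum for $A^{\cop}$ and $Q^{\cop}$. Its submodule $I^{\cop}$ is
generated by the elements
$$1\ot\ep(h)g-S^{-1}\bigl(\tau(h_2;g)\bigr)\ot h_1 .$$
Applying $\ep$ to the last factor of \eqref{eq:C} we get
$$\tau(h;g_1)_1[g_2]\ot\tau(h;g_1)_2=[h_1]\ot\tau(h_2;g).$$
The map $y\ot b\mapsto S^{-1}(b)y$ turns this into
$\ep(h)[g]=S^{-1}(\tau(h_2;g))[h_1]$. Thus $I^{\cop}\subseteq I$, and
equality holds by symmetry. Step 2 for $\tau^{\cop}$ now gives a
section $s_\rho$ satisfying \eqref{eq:s}, namely
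$$s_\rho(a[g])=a\,S^{-1}\tau\bigl(\rho(\bar g_1)_2;g_2\bigr)\ot
\rho(\bar g_1)_1 .$$

\emph{Step 4: injectivity of $\beta$.} Consider first
$\beta_0:A\ot H\to P\ot H$, $a\ot g\mapsto a[g_1]\ot g_2$. The map
$r:H\to H\co H$, $r(g)=\rho(\bar g_1)\ot g_2$, is injective, since
$(\ep\ot\id)r=\id$. In terms of the coaction \eqref{eq:coaction}
defined by $\tau$,
$$(s_\rho\ot\id)\beta_0(a\ot g)
=a\,S^{-1}\bigl(r(g)_{[1]}\bigr)\ot r(g)_{[0]}.$$
The endomorphism $a\ot v\mapsto aS^{-1}(v_{[1]})\ot v_{[0]}$ of
$A\ot(H\co H)$ has the inverse $a\ot v\mapsto av_{[1]}\ot v_{[0]}$. So
$\beta_0$ is injective.

Now let $a\ot y\in\ker\beta$ and write $s_\lambda(y)=b\ot g$. Applying
$\id\ot s_\lambda$ to $ay_1\ot y_2=0$ and using \eqref{eq:s}, we obtain
$ab_1[g_1]\ot b_2\ot g_2=0$. Since $\beta_0$ is injective,
$ab_1\ot b_2\ot g=0$. Since $A$ is a Hopf algebra, $a\ot b\ot g=0$, and
so $a\ot y=0$. Hence $P$ is principal. Finally,
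$\beta(a\ot1)=a1\ot1$ shows that $a\mapsto a1$ is injective.
\end{proof}

The next three lemmas translate statements about $P$ into statements
about maps with values in $Q$ and in $A$.

\begin{lemma}\label{le:maps}
Let $X$ be a $Q$-coalgebra. The relation
\begin{equation}\label{eq:xi}
\xi(x)\,\ep(l)=t(x;l_1)[l_2]\qquad(x\ot l\in X\co H)
\end{equation}
defines a bijection between the $\tau$-cocycles $t$ on $X$ and the
morphisms of $Q$-coalgebras $\xi:X\to P$. Explicitly,
$\xi=p\,t^\lambda$ and $t(x;l)=d(\xi(x);[l])$.
\end{lemma}

\begin{proof}
Given $t$, the map $\xi=p\,t^\lambda$ satisfies \eqref{eq:xi} by
\eqref{eq:A}, and it is the only map that does. It is comultiplicative
by \eqref{eq:C}. It preserves the counit and the map to $Q$ by (T1) and
\eqref{eq:cot}.

Given $\xi$, the transition $d(\xi(x);[l])$ satisfies \eqref{eq:xi} by
\eqref{eq:d1}. Any linear map $t$ satisfying \eqref{eq:xi} has
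$\xi(x)\ot[l]=\beta(t(x;l_1)\ot[l_2])$, and therefore
$t(x;l)=d(\xi(x);[l])$. In particular $\tau(h;l)=d([h];[l])$, so
\eqref{eq:cocycle} follows from \eqref{eq:d2}.
\end{proof}

Let $c$, $c'$ be $\tau$-cocycles on $Q$-coalgebras $Y$, $Y'$, and let
$e:Z\to Y$, $e':Z\to Y'$ be linear maps. We write
\begin{equation}\label{eq:dot}
c(e(z);n)\doteq c'(e'(z);n)
\end{equation}
if the two sides agree wherever both are defined, that is, on the
subspace
$$W=(e\ot\id)^{-1}(Y\co H)\cap(e'\ot\id)^{-1}(Y'\co H)
\subseteq Z\ot H.$$
We call $e$ and $e'$ \emph{matched} if there is a linear map
$\delta:Z\to Z\ot Q$ such that
$(e\ot\id)\delta(z)=e(z)_1\ot\overline{e(z)_2}$ for all $z$, and
likewise for $e'$.

\begin{lemma}\label{le:sep}
Let $\eta:Y\to P$ and $\eta':Y'\to P$ correspond to $c$ and $c'$. If
$\eta e=\eta'e'$, then \eqref{eq:dot} holds. The converse is true if
$e$ and $e'$ are matched.
\end{lemma}

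\begin{proof}
The first assertion follows from $c(y;n)=d(\eta(y);[n])$ and the same
formula for $c'$. For the second, write $\delta(z)=z'\ot q$. Then
$z'\ot\lambda(q)$ lies in $W$, which is a right $H$-subcomodule of
$Z\ot H$. Hence
$$\eta e(z)=c\bigl(e(z');\lambda(q)_1\bigr)[\lambda(q)_2]
=c'\bigl(e'(z');\lambda(q)_1\bigr)[\lambda(q)_2]=\eta'e'(z).\qedhere$$
\end{proof}

We also need to compose cocycles. Let $(H',\tau')$ be a gluing datum
over the same $Q$, possibly equal to $(H,\tau)$, and let
$P'=A\ot_{\tau'}H'$. Let $K$ be a coalgebra with a coalgebra map
$Q\ot K\to Q$, $q\ot w\mapsto qw$. For each $Q$-coalgebra $X$ we regard
$X\ot K$ as a $Q$-coalgebra through $x\ot w\mapsto\bar xw$. A
$\tau'$-cocycle $G$ on $H\ot K$ will be called \emph{balanced} if
$$G(h,w;n)\,\ep(g)\doteq\tau(h;g_1)\,G(g_2,w;n),$$
where $Z=(H\co H)\ot K$. On the right we use the $\tau'$-cocycle
$aG(g,w;n)$ on $A\ot H\ot K$. It corresponds to the map
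$a\ot g\ot w\mapsto a\,m_G(g\ot w)$, where $m_G:H\ot K\to P'$ is the
map corresponding to $G$.

\begin{lemma}\label{le:comp}
$G$ is balanced if and only if $a[h]\ot w\mapsto a\,m_G(h\ot w)$ is a
well defined map $P\ot K\to P'$. This map, again denoted by $m_G$, is
then an $A$-linear morphism of $Q$-coalgebras.

If $G$ is balanced and $t$ is a $\tau$-cocycle on $X$, there is a
unique $\tau'$-cocycle $t\diamond G$ on $X\ot K$ such that, with
$Z=(X\co H)\ot K$,
\begin{equation}\label{eq:comp}
(t\diamond G)(x,w;n)\,\ep(g)\doteq t(x;g_1)\,G(g_2,w;n).
\end{equation}
It corresponds to $m_G\circ(\xi\ot\id)$, where $\xi$ corresponds to
$t$.
\end{lemma}

\begin{proof}
The maps sending $x\ot g\ot w\in Z$ to $x\ot w\,\ep(g)$ and to
$t(x;g_1)\ot g_2\ot w$ are matched by
$\delta(x\ot g\ot w)=x\ot g_1\ot w_1\ot\bar g_2w_2$; for the first map
use \eqref{eq:cot}. By Lemma~\ref{le:sep}, a $\tau'$-cocycle on
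$X\ot K$ satisfies \eqref{eq:comp} if and only if the corresponding map
$\eta$ satisfies
$$\eta(x\ot w)\,\ep(g)=t(x;g_1)\,m_G(g_2\ot w).$$
For $t=\tau$ and $\eta=m_G$, this says that the coalgebra map
$a\ot h\ot w\mapsto a\,m_G(h\ot w)$ vanishes on $I\ot K$, which proves
the first part. If $G$ is balanced, the right side equals
$m_G(\xi(x)\ot w)\,\ep(g)$ by \eqref{eq:xi}, which proves the second.
\end{proof}

The composite can be computed directly from the data. Since $s_\rho$ is
right colinear, $(t\diamond G)(x,w;n)=aG(g,w;n)$, where
$a\ot g=s_\rho\, p\,t^\lambda(x)$.

\begin{definition}
An \emph{extending datum of $A$ over $Q$} is a system
$\Omega=(H,\tau,\tl,\cdot,\alpha,f)$ where:

$(i)$ $(H,\tau)$ is a gluing datum;

$(ii)$ $\tl:Q\ot A\to Q$ and $\cdot:Q\ot H\to Q$ are coalgebra maps
such that
$$q\tl1=q\cdot1=q,\qquad 1\tl a=\ep(a)1,\qquad 1\cdot h=\bar h;$$

$(iii)$ $\alpha$ and $f$ are $\tau$-cocycles on $H\ot A$ and $H\ot H$,
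which are $Q$-coalgebras through $\bar h\tl a$ and $\bar h\cdot g$,
such that
$$\alpha(h,1;l)=f(h,1;l)=f(1,h;l)=\tau(h;l),\qquad
\alpha(1,a;l)=a\,\tau(1;l).$$

We call $\Omega$ a \emph{bialgebra extending structure} if the
coalgebra $A\ot_\tau H$ is a bialgebra with unit $1$ for a
multiplication $\bullet$ satisfying $(a1)\bullet y=ay$ and
\begin{equation}\label{eq:mult}
\bigl([h]\bullet a1\bigr)\ep(l)=\alpha(h,a;l_1)[l_2],\qquad
\bigl([h]\bullet[g]\bigr)\ep(l)=f(h,g;l_1)[l_2]
\end{equation}
on $(H\ot A)\co H$ and $(H\ot H)\co H$ respectively. These rules
determine $\bullet$. The resulting bialgebra is the \emph{glued unified
product} $A\ltimes_\Omega H$. If it has an antipode, $\Omega$ is a
\emph{Hopf algebra extending structure}.
\end{definition}

By Proposition~\ref{pr:descent}, $A\ltimes_\Omega H$ is an extension of
$A$ with coset coalgebra $Q$.

\begin{theorem}\label{th:main}
An extending datum $\Omega$ is a bialgebra extending structure if and
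only if the following compatibilities hold:
\begin{enumerate}
\item[(E0)] $\alpha$ and $f$ are balanced;
\smallskip
\item[(E1)] $(q\tl a)\tl b=q\tl ab$ and\\
$(\alpha\diamond\alpha)(h,a,b;n)\doteq\alpha(h,ab;n)$;
\smallskip
\item[(E2)] $(q\cdot g)\,\ep(l)=\bigl(q\tl\tau(g;l_1)\bigr)\cdot l_2$
and\\
$f(h,g;n)\,\ep(l)\doteq
(\alpha\diamond f)\bigl(h,\tau(g;l_1),l_2;n\bigr)$;
\smallskip
\item[(E3)] $\bigl((q\cdot g)\tl a\bigr)\ep(l)
=\bigl(q\tl\alpha(g,a;l_1)\bigr)\cdot l_2$ and\\
$(f\diamond\alpha)(h,g,a;n)\,\ep(l)\doteq
(\alpha\diamond f)\bigl(h,\alpha(g,a;l_1),l_2;n\bigr)$;
\smallskip
\item[(E4)] $\bigl((q\cdot g)\cdot g'\bigr)\ep(l)
=\bigl(q\tl f(g,g';l_1)\bigr)\cdot l_2$ and\\
$(f\diamond f)(h,g,g';n)\,\ep(l)\doteq
(\alpha\diamond f)\bigl(h,f(g,g';l_1),l_2;n\bigr)$.
\end{enumerate}
Here $q\in Q$, and in {\rm(E1)} $Z=H\ot A\ot A$. In {\rm(E2)--(E4)} the
tensors $g\ot l$, $g\ot a\ot l$, $g\ot g'\ot l$ run through $X\co H$
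for $X=H$, $H\ot A$, $H\ot H$ respectively, and $Z=H\ot(X\co H)$.
\end{theorem}

These conditions have a simple meaning. (E0) and (E2) say that a
product does not depend on the representative chosen for its left,
respectively right, factor. (E1), (E3) and (E4) are three instances of
associativity. Each of (E1)--(E4) has one component in the base $Q$ and
one in the fibre $A$.

\begin{proof}
By Lemma~\ref{le:comp}, (E0) is necessary, so we assume it throughout.
We then have $A$-linear coalgebra maps $y*a=m_\alpha(y\ot a)$ and
$y*g=m_f(y\ot g)$, for $y\in P$. By Lemma~\ref{le:maps} the
normalization conditions give
\begin{equation}\label{eq:norm}
y*1_A=y*1_H=y,\qquad 1*a=a1,\qquad 1*g=[g].
\end{equation}
Below, $w$ denotes an element of $A$ or of $H$, and $y*(g\ot w)$ means
$(y*g)*w$.

\emph{Step 1.} We show that $\Omega$ is a bialgebra extending structure
if and only if
\begin{align}
([h]*a)*b&=[h]*ab,\label{eq:i}\\
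([h]*x)\,\ep(l)&=\bigl([h]*t(x;l_1)\bigr)*l_2
\qquad(x\ot l\in X\co H)\label{eq:ii}
\end{align}
for all $h\in H$, $a,b\in A$ and for the three pairs
$(X,t)=(H,\tau)$, $(H\ot A,\alpha)$, $(H\ot H,f)$.

If $\bullet$ exists, then $y*a=y\bullet a1$ and $y*g=y\bullet[g]$. So
\eqref{eq:i} and \eqref{eq:ii} follow from associativity, from
\eqref{eq:mult} and from the defining relations of $P$.

Conversely, assume \eqref{eq:i} and \eqref{eq:ii}. By $A$-linearity
they hold with any $y\in P$ in place of $[h]$. Define
$$y\bullet a[g]:=(y*a)*g.$$
To see that this is well defined, evaluate the right side on
$a\ot g\,\ep(l)-a\br\tau(g;l)\in I$. By \eqref{eq:i} the result is
$(y'*g)\ep(l)-(y'*\tau(g;l_1))*l_2$ with $y'=y*a$, and this is zero by
\eqref{eq:ii} for $X=H$.

From \eqref{eq:i} we get $y\bullet az=(y*a)\bullet z$. Since
$([g]*w)\ep(l)=t(g,w;l_1)[l_2]$, the other two cases of \eqref{eq:ii}
give $y\bullet([g]*w)=(y*g)*w$. Therefore, for $z=a[g]$,
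$$y\bullet(z*w)=(y*a)\bullet([g]*w)=((y*a)*g)*w=(y\bullet z)*w.$$
Using this twice we obtain
$y\bullet(z\bullet b[g'])=(y\bullet z)\bullet b[g']$, so $\bullet$ is
associative. By \eqref{eq:norm}, the element $1$ is a unit,
$(a1)\bullet y=ay$, and \eqref{eq:mult} holds. Finally, $\bullet$ is a
coalgebra map because its composite with the surjective coalgebra map
$\id\ot p:P\ot A\ot H\to P\ot P$ is one.

\emph{Step 2.} We show that \eqref{eq:i} is equivalent to (E1), and the
three cases of \eqref{eq:ii} to (E2), (E3) and (E4).

Projecting \eqref{eq:i} and \eqref{eq:ii} to $Q$ gives the first
identity of each condition, as $H\to Q$ is surjective. By
Lemma~\ref{le:comp}, the cocycles in the second identities are those of
the maps occurring in \eqref{eq:i} and \eqref{eq:ii}. In view of
Lemma~\ref{le:sep}, it remains to check that the first identity of each
condition makes the relevant maps $e$ and $e'$ matched.

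For (E1) we have $e=\id$ and $e'(h\ot a\ot b)=h\ot ab$, and we take for
$\delta$ the right $Q$-coaction of $H\ot A\ot A$. For the other three
conditions,
$$e(h\ot x\ot l)=h\ot x\,\ep(l),\qquad
e'(h\ot x\ot l)=h\ot\br t(x;l).$$
We take
\begin{equation}\label{eq:delta}
\delta(h\ot x\ot l)=h_1\ot x_1\ot l_2\ot
\bigl(\bar h_2\tl t(x_2;l_1)\bigr)\cdot l_3,
\end{equation}
which lies in $Z\ot Q$ by (T2). The condition on $e'$ follows from
\eqref{eq:B}. As for $e$, we have
$$(e\ot\id)\delta(h\ot x\ot l)
=h_1\ot x_1\ot\bigl(\bar h_2\tl t(x_2;l_1)\bigr)\cdot l_2,$$
and by the first identity this is the right $Q$-coaction of $H\ot X$
applied to $h\ot x\,\ep(l)$.
\end{proof}

\begin{example}\label{ex:unified}
Take the trivial cover $H=Q$ and identify $X\co Q$ with $X$. A
transition is then a coalgebra map $v:X\to A$ such that
$\bar x_1\ot v(x_2)=\bar x_2\ot v(x_1)$. The map $\tau$ is idempotent
and invertible for convolution, hence trivial. Thus $I=0$, every
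transition is a $\tau$-cocycle, and (E0) and (E2) hold automatically.

Write $h\triangleright a$ for $\alpha$. Condition (T2) for $\alpha$ and
$f$ becomes (2h) and (2i) of \cite[Theorem 2.4]{AM}. The conditions
(E1), (E3), (E4), with the second identities evaluated on the tensors
$\delta(z)$, become the pairs (2b) and (2d), (2e) and (2f), (2c) and
(2g). So $A\ltimes_\Omega Q$ is the unified product of Agore and
Militaru.
\end{example}

We now determine exactly which extensions arise in this way. A map
between extensions \emph{stabilizes $A$} if it is the identity on $A$.
If both coset coalgebras are identified with $Q$, it \emph{stabilizes
$Q$} if it induces the identity of $Q$.

\begin{theorem}\label{th:converse}
Let $E$ be an extension of $A$ and $Q=E/A^+E$. The following are
equivalent:

$(1)$ there are a bialgebra extending structure $\Omega$ of $A$ over
$Q$ and a bialgebra isomorphism $A\ltimes_\Omega H\to E$ stabilizing
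$A$ and $Q$;

$(2)$ $E$ is a principal left $A$-module coalgebra.

\noindent If $E$ is a Hopf algebra, they are also equivalent to:

$(3)$ $E$ is flat over $A$.

\noindent When they hold, $H$ can be chosen to be a subcoalgebra of
$E$, finite dimensional if $Q$ is finite dimensional and of dimension
$\dim Q$ otherwise.
\end{theorem}

\begin{proof}
Proposition~\ref{pr:descent} gives $(1)\Rightarrow(2)$, and
Theorem~\ref{th:MW} gives $(2)\Leftrightarrow(3)$ for Hopf algebras.

Assume (2). By projectivity, $\ep:E\to k$ lifts to a left $A$-linear
map $\psi:E\to A$ with $\ep\psi=\ep$. Put
$$\lambda(\bar x)=S^{-1}(\psi(x_2))\,x_1,\qquad
\rho(\bar x)=S(\psi(x_1))\,x_2 .$$
Replacing $x$ by $ax$ multiplies both right sides by $\ep(a)$, so
$\lambda$ and $\rho$ are well defined on $Q$. Since
$\overline{ay}=\ep(a)\bar y$, they are sections of $E\to Q$, and
\begin{align*}
\overline{\lambda(\bar x)_1}\ot\lambda(\bar x)_2
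&=\bar x_1\ot S^{-1}(\psi(x_3))x_2=\bar x_1\ot\lambda(\bar x_2),\\
\rho(\bar x)_1\ot\overline{\rho(\bar x)_2}
&=S(\psi(x_1))x_2\ot\bar x_3=\rho(\bar x_1)\ot\bar x_2 .
\end{align*}
Hence the subcoalgebra $H$ generated by $1$, $\lambda(Q)$ and $\rho(Q)$
is a cover. It has the stated dimension because every element of $E$
lies in a finite dimensional subcoalgebra.

Let $\tau$ be the restriction to $H\co H$ of the map $d$ of $E$. By
\eqref{eq:d2}, $(H,\tau)$ is a gluing datum. By \eqref{eq:d1}, the rule
$a[h]\mapsto ah$ defines a map of module coalgebras
$\varphi:A\ot_\tau H\to E$. Through $\varphi$, the source becomes an
object of ${}^E_A\mathcal M$, and $\varphi$ is a morphism in this
category whose reduction modulo $A^+$ is $\id_Q$. By
Theorem~\ref{th:schneider}, $\varphi$ is bijective.

Let $\tl$ and $\cdot$ be the restrictions of the right action of $E$ on
$Q$. The multiplication maps $H\ot A\to E$ and $H\ot H\to E$ are then
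morphisms of $Q$-coalgebras. Let $\alpha$ and $f$ be the
$\tau$-cocycles corresponding to them under $\varphi$ and
Lemma~\ref{le:maps}. The normalization conditions hold since $1$ is the
unit of $E$. The multiplication of $E$, transported along $\varphi$,
satisfies \eqref{eq:mult} by construction.
\end{proof}

When $E$ is a Hopf algebra, the data constructed in this proof are
\begin{equation}\label{eq:data}
\tau(h;l)=hS(l),\qquad\alpha(h,a;l)=haS(l),\qquad f(h,g;l)=hgS(l).
\end{equation}
We turn to the antipode. Its existence depends only on the operation
$\cdot$, through a right division condition of the type familiar from
Hopf quasigroups \cite{Br3}.

\begin{theorem}\label{th:antipode}
Let $\Omega$ be a bialgebra extending structure. Then
$A\ltimes_\Omega H$ is a Hopf algebra if and only if the map
$$\kappa:Q\ot H\to Q\ot H,\qquad\kappa(q\ot h)=q\cdot h_1\ot h_2,$$
is bijective.
\end{theorem}

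\begin{proof}
Write $P=A\ltimes_\Omega H$, denote its product by juxtaposition, and
let $\iota(h)=[h]$. For a linear map $v:H\to P$ put
$\Theta_v(y\ot h)=y\,v(h_1)\ot h_2$. The assignment $v\mapsto\Theta_v$
is an anti-isomorphism from the convolution algebra
$\mathrm{Hom}(H,P)$ onto the algebra of left $P$-linear, right
$H$-colinear endomorphisms of $P\ot H$. Thus $\iota$ is convolution
invertible if and only if $\Theta_\iota$ is bijective.

Let $A$ act on the first factor of $P\ot H$. Give the source of
$\Theta_\iota$ the coaction $y\ot h\mapsto y_1[h_1]\ot y_2\ot h_2$, and
give its target the coaction $y\ot h\mapsto y_1\ot y_2\ot h$. Then
$\Theta_\iota$ is a morphism in ${}^P_A\mathcal M$ whose reduction
modulo $A^+$ is $\kappa$. By Theorem~\ref{th:schneider}, $\kappa$ is
bijective if and only if $\iota$ is convolution invertible. This is
certainly the case if $P$ has an antipode.

Conversely, suppose that $\iota$ has a convolution inverse
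$\iota^{-1}$. Then $T(a\ot h)=\iota^{-1}(h)S(a)$ is a convolution
inverse of $p:A\ot H\to P$. For $y\in P$ and $c=s_\lambda(y)$, formula
\eqref{eq:s} gives
$$y_1\,Ts_\lambda(y_2)=p(c_1)T(c_2)=\ep(y)1.$$
In the same way $Ts_\rho(y_1)\,y_2=\ep(y)1$. So $\id_P$ has a right and
a left convolution inverse, and $Ts_\lambda=Ts_\rho$ is an antipode.
\end{proof}

\begin{remark}
For ordinary unified products the criterion holds for every Hopf
algebra $A$, whether or not $S$ is bijective. Indeed, in that case
$p=\id$, and $\Theta_\iota$ is the bijection
$a\ot h\ot g\mapsto af(h_1,g_1)\ot h_2\ot g_2$ followed by
$\id\ot\kappa$.

The sufficient condition of \cite[Proposition 2.8]{AM} asks for a
coalgebra antimorphism $S_H$ with
$h_1\cdot S_H(h_2)=S_H(h_1)\cdot h_2=\ep(h)1$. It can fail for every
choice of complement. Let $G=\langle b,y\mid yby^{-1}=b^2\rangle$,
$B=\langle b\rangle$, $A=kB$ and $E=kG$. The complements are the spaces
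$kR$, where $R\ni1$ is a set of representatives for the cosets $Bg$.
Since $y^{-1}B$ is the disjoint union of $By^{-1}$ and $By^{-1}b$, it
contains two distinct elements $h,h'\in R$. A map $S_H$ as above sends
$R$ to $R$. From $S_H(h)\cdot h=S_H(h')\cdot h'=1$ we see that $S_H(h)$
and $S_H(h')$ both lie in $By$, so they are the same element $z$. Then
$h\cdot z=h'\cdot z=1$ gives $Bh=Bz^{-1}=Bh'$, a contradiction.
\end{remark}

\section{The classification of glued unified products}\label{se:class}

In this section $A$ and $Q$ are fixed, but the cover may vary. Let
$\Omega=(H,\tau,\tl,\cdot,\alpha,f)$ and
$\Omega'=(H',\tau',\tl',\cdot',\alpha',f')$ be bialgebra extending
structures of $A$ over $Q$. We apply Lemma~\ref{le:comp} also with
$K=k$, so that it makes sense to call a $\tau'$-cocycle on $H$
balanced.

\begin{definition}
An \emph{equivalence} from $\Omega$ to $\Omega'$ is a $\tau'$-cocycle
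$u:H\co H'\to A$ such that:
\begin{enumerate}
\item[(C0)] $u$ is balanced and $u(1;n)=\tau'(1;n)$;
\smallskip
\item[(C1)] $\tl=\tl'$ and $\alpha\diamond u=u\diamond\alpha'$;
\smallskip
\item[(C2)] $(q\cdot g)\,\ep(l)=\bigl(q\tl u(g;l_1)\bigr)\cdot'l_2$
and\\
$(f\diamond u)(h,g;n)\,\ep(l)\doteq
\bigl((u\diamond\alpha')\diamond f'\bigr)\bigl(h,u(g;l_1),l_2;n\bigr)$,
\end{enumerate}
where $q\in Q$, $g\ot l\in H\co H'$ and $Z=H\ot(H\co H')$. If an
equivalence exists, we say that $\Omega$ and $\Omega'$ are
\emph{cohomologous} and write $\Omega\approx\Omega'$.
\end{definition}

For $H=H'=Q$, a $\tau'$-cocycle satisfying (C0) is precisely a
coalgebra lazy $1$-cocycle in the sense of \cite{AM}.

\begin{theorem}\label{th:class}
The formula
$$\varphi(a[h])\,\ep(l)=a\,u(h;l_1)[l_2]\qquad(h\ot l\in H\co H')$$
defines a bijection between the equivalences $u$ from $\Omega$ to
$\Omega'$ and the bialgebra maps
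$\varphi:A\ltimes_\Omega H\to A\ltimes_{\Omega'}H'$ that stabilize $A$
and $Q$. Every such $\varphi$ is an isomorphism.
\end{theorem}

\begin{proof}
Denote the two bialgebras by $P$ and $P'$. A bialgebra map stabilizing
$A$ is left $A$-linear. By Lemmas~\ref{le:maps} and \ref{le:comp}, the
formula gives a bijection between the $\tau'$-cocycles $u$ satisfying
(C0) and the $A$-linear morphisms of $Q$-coalgebras $\varphi:P\to P'$
with $\varphi(1)=1$. Such a $\varphi$ is a morphism in
${}^{P'}_A\mathcal M$ which reduces to $\id_Q$. It is therefore
bijective, by Theorem~\ref{th:schneider}.

We claim that $\varphi$ is multiplicative if and only if
\begin{equation}\label{eq:phi}
\varphi([h]a)=\varphi([h])\,a,\qquad
\varphi([h][g])=\varphi([h])\,\varphi([g])
\end{equation}
for all $h,g\in H$ and $a\in A$. Necessity is clear. Conversely, by
$A$-linearity these identities hold with any $y\in P$ in place of
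$[h]$, and then
$$\varphi(y\,a[g])=\varphi(ya)\varphi([g])
=\varphi(y)\,a\,\varphi([g])=\varphi(y)\varphi(a[g]).$$

The first identity in \eqref{eq:phi}, projected to $Q$, gives
$\tl=\tl'$. Granting this, its two sides are morphisms of
$Q$-coalgebras $H\ot A\to P'$, with cocycles $\alpha\diamond u$ and
$u\diamond\alpha'$. So it is equivalent to (C1).

Assume (C1). The second identity in \eqref{eq:phi} is equivalent to
$$\varphi([h][g])\,\ep(l)=\varphi([h])\,u(g;l_1)\,[l_2]
\qquad(g\ot l\in H\co H').$$
Its projection to $Q$ is the first identity of (C2). When that identity
holds, the maps sending $h\ot g\ot l$ to $h\ot g\,\ep(l)$ and to
$h\ot\br u(g;l)$ are matched. One takes the map \eqref{eq:delta}, with
$u$ and $\cdot'$ in place of $t$ and $\cdot$, and checks the two
conditions as in the proof of Theorem~\ref{th:main}.
Lemmas~\ref{le:sep} and \ref{le:comp} now show that the displayed
identity is equivalent to (C2).
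\end{proof}

It follows that $\approx$ is an equivalence relation. We denote by
$\check H^2(Q,A)$ the collection of classes of Hopf algebra extending
structures of $A$ over $Q$, that is, of extending data which satisfy
(E0)--(E4) and have $\kappa$ bijective. It is a set, by the bound on
$\dim H$ in Theorem~\ref{th:converse}.

The group $\mathrm{Aut}(Q)$ of coalgebra automorphisms fixing $1$ acts
on $\check H^2(Q,A)$. An automorphism is composed with the map $H\to Q$
and conjugates $\tl$ and $\cdot$. It leaves the cotensor products, the
maps $\tau$, $\alpha$, $f$ and the Hopf algebra $A\ltimes_\Omega H$
unchanged.

\begin{corollary}[Schreier theorem for flat extensions]\label{co:schreier}
The assignment $\Omega\mapsto A\ltimes_\Omega H$ induces:

$(1)$ a bijection from $\check H^2(Q,A)$ onto the set of Hopf algebras
$E\supseteq A$, flat over $A$ and with $E/A^+E$ identified with $Q$,
taken up to isomorphisms stabilizing $A$ and $Q$;

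$(2)$ a bijection from $\check H^2(Q,A)/\mathrm{Aut}(Q)$ onto the set
of Hopf algebras $E\supseteq A$, flat over $A$ and with
$E/A^+E\cong Q$, taken up to isomorphisms stabilizing $A$.

\noindent Here all identifications with $Q$ are required to preserve
$1$.
\end{corollary}

\begin{proof}
In (1), the map is well defined and injective by
Theorem~\ref{th:class}, and it has the stated image by
Theorem~\ref{th:converse}. Part (2) follows, since an isomorphism
stabilizing $A$ induces an isomorphism of coset coalgebras, and the
action of $\mathrm{Aut}(Q)$ changes only the identification with $Q$.
\end{proof}

By Example~\ref{ex:unified} and \cite[Theorem 3.4]{AM}, the classes
represented on the trivial cover form the disjoint union, over all
$\tl$, of the sets $H^2_{l,c}(Q,A,\tl)$ of \cite{AM}. We can now return
to the problem stated in the Introduction.

\begin{corollary}\label{co:HC}
Let $A$ be a Hopf algebra and a subcoalgebra of a coalgebra $E$. Assume
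one of the following:

$(a)$ $E$ is finite dimensional, pointed, cosemisimple or
cocommutative;

$(b)$ $A$ is semiprime Noetherian of finite global dimension, or $A$ is
commutative and geometrically reduced.

\noindent Then every Hopf algebra structure on $E$ having $A$ as a Hopf
subalgebra is a glued unified product. Up to isomorphisms stabilizing
$A$, these structures correspond bijectively to those elements of
$$\coprod_{(Q,1)}\check H^2(Q,A)/\mathrm{Aut}(Q)$$
for which there is a coalgebra isomorphism $A\ot_\tau H\cong E$ that is
the identity on $A$. The union runs over the isomorphism types of pairs
$(Q,1)$.
\end{corollary}

\begin{proof}
In all cases the antipode of $A$ is bijective. This is classical,
except in the semiprime Noetherian case, for which see \cite{Sk06}. A
Hopf algebra is flat over each of its Hopf subalgebras if it is finite
dimensional \cite{NZ}, pointed \cite{Ra}, cosemisimple \cite{Ch} or
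cocommutative \cite[Theorem 3.1]{Ta}. Every Hopf algebra is flat over a
Hopf subalgebra as in $(b)$ \cite[Theorems 0.2 and 0.3]{Sk}. Now apply
Corollary~\ref{co:schreier}(2), and transport the multiplication along
the coalgebra isomorphism.
\end{proof}

Here is a glued unified product, on a five dimensional cover, which is
not a product on any space $A\ot V$.

\begin{example}
Let $E=\mathcal O(SL_2)$, with matrix coordinates $x_{ij}$. Write
$E=A\oplus L$, where $A=\mathcal O(PGL_2)$ is the part of even degree
and $L$ the part of odd degree. The coalgebra $Q$ is spanned by two
group-like elements $1$ and $z$, and $\bar x_{ij}=\delta_{ij}z$. Since
$Q$ is cosemisimple, the span $H$ of $1$ and the $x_{ij}$ is a cover.
By \eqref{eq:data}, $E\cong A\ltimes_\Omega H$, where $\tl$ is trivial,
$z\cdot x_{ij}=\delta_{ij}1$, and
$$\tau(x_{ij};x_{rs})=x_{ij}S(x_{rs}),\quad
\alpha(h,a;l)=a\,\tau(h;l),\quad f(x_{ij},x_{rs};1)=x_{ij}x_{rs}.$$
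The $A$-module $L$ is invertible, with $LL=A$. It is not free: a
generator would be a unit of odd degree, whereas the units of $E$ are
scalars. As $\bigwedge^2_AE\cong L$, the $A$-module $E$ is not free.
\end{example}

\begin{remark}\label{re:limit}
One would like every Hopf algebra containing $A$ to be a product of
this kind, but that is false. Skryabin \cite[Theorem 0.1]{Sk} has shown
that each finite dimensional nonsemisimple $A$ lies in a Hopf algebra
which is not flat over $A$. Such an extension cannot come from any
product whose underlying left $A$-module is $A\ot V$ or a direct
summand of it. By Theorem~\ref{th:converse}, every Hopf algebra that
does come from such a product is a glued unified product. In this sense
the range of our construction is the largest possible. The
classification of non-flat extensions remains open, and we have not
treated non-factorizing extensions of Hopf algebras whose antipode is
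not bijective.
\end{remark}

\end{document}
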